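# ON MEROMORPHIC FUNCTIONS SHARING SEVERAL FINITE SETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cardinalities for which two or more finite sets can determine a meromorphic function by their preimages (Gross's problem for meromorphic functions). There are exactly ten exceptional types, whether or not multiplicities are counted. The smallest pairs of sets have sizes $(1,5)$ and $(2,4)$, and the smallest triples have sizes $(1,1,3)$. The proof combines the second main theorem of Guo–Hou–Xie with differentiation with respect to the shared values. We also prove a stability theorem, by which the sets can be taken in $\mathbf Z$ when multiplicities are counted.

## Introduction

A *system* of *type* $(q_1,\ldots,q_k)$ consists of $k\ge2$ disjoint sets $S_1,\ldots,S_k\subset\mathbf P^1$ with $|S_i|=q_i$ and $1\le q_1\le\cdots\le q_k$. Two non-constant meromorphic functions $f,g$ on $\mathbf C$ *share* the system if $f^{-1}(S_i)=g^{-1}(S_i)$ as sets for every $i$. They share it *with multiplicities* if the divisors $f^*S_i$ and $g^*S_i$ are equal for every $i$. A system is *general* if its points are complex numbers algebraically independent over $\mathbf Q$.

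**Main Theorem.** *Call the following ten types exceptional:*
$$(1,1),\ (1,2),\ (1,3),\ (1,4),\ (2,2),\ (2,3),\ (3,3),\ (1,1,1),\ (1,1,2),\ (1,2,2).$$

(i) *Two non-constant meromorphic functions which share a general system of non-exceptional type are equal.*

(ii) *Every system of exceptional type is shared with multiplicities by two distinct non-constant meromorphic functions.*

When multiplicities are counted, (i) persists on a neighborhood of every general system. It therefore holds for some systems of integers (Theorem (3.1)).

Nevanlinna [N26] proved that five values determine a meromorphic function, and that four values do so if they are not harmonic and multiplicities are counted. Gross [G77, Question 6] asked whether two finite sets can determine an entire function, and how large they must be. For entire functions, with multiplicities, Yi [Y98] found the optimal type $(1,3)$.

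For meromorphic functions, the smallest pairs of sets that we know of in the literature have types $(1,8)$ [YLin06] and $(2,5)$ [YLi12], both with multiplicities. The type $(1,1,3)$ was reached under an additional deficiency hypothesis on the poles [FX97]. The Main Theorem gives the optimal sizes for every $k\ge2$, and it needs neither multiplicities nor deficiencies.

The deep analytic input is the second main theorem for surfaces from the recent preprint of Guo, Hou and Xie [GHX26]. We quote it in §1 and use it to reduce the problem to algebraic curves of genus at most one. In §2 we move one shared value at a time and count the zeros of the resulting normal field along such a curve. Counts of this kind are due to Clemens [C86] and Xu [X94] for curves on generic hypersurfaces, and the use of derivations of the ground field goes back to Manin [M63]. The optimal types lead to equality in the count, so we have to analyze the case of equality. The stability theorem rests on rescaling [Z75], [Br78] and on the rigidity theorem of Imayoshi and Shiga [IS88].

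## §1. Reduction to algebraic curves

Throughout, $S=\bigcup S_i=\{s_1,\ldots,s_q\}$, so that $q=\sum q_i$. For an entire curve $\varphi$, we write $T_L(\varphi,r)$ for the characteristic function with respect to a line bundle $L$. We write $\overline N_D(\varphi,r)$ for the counting function of the set $\varphi^{-1}(D)$. Each point of this set counts once, even over a crossing of $D$.

**Theorem (1.1)** ([GHX26, Theorem 1.2]). *Let $X$ be a smooth complex projective surface, $D$ a reduced divisor with simple normal crossings, and $H$ an ample line bundle. For every $\varepsilon>0$ there is a proper algebraic subset $Z_\varepsilon\supset D$ such that every non-constant $\varphi:\mathbf C\to X$ with $\varphi(\mathbf C)\not\subset Z_\varepsilon$ satisfies*
$$T_{K_X+D}(\varphi,r)\le\overline N_D(\varphi,r)+\varepsilon T_H(\varphi,r)$$
*for all $r$ outside a set of finite measure.*

**Proposition (1.2).** *Fix an arbitrary system which has $q\ge5$ or is of type $(1,1,1,1)$. There are finitely many irreducible curves in $\mathbf P^1\times\mathbf P^1$ such that, whenever $f\ne g$ share the system, the image of $(f,g)$ lies in one of them.*

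*Proof.* Put $T=T_f+T_g$, and note that $T(r)\to\infty$.

Suppose that $q\ge5$. Take
$$X=\mathbf P^1\times\mathbf P^1,\qquad D=(S\times\mathbf P^1)\cup(\mathbf P^1\times S),\qquad H=\mathcal O(1,1),$$
and $\varphi=(f,g)$. Then $K_X+D=(q-2)H$ and $\varphi^{-1}(D)=f^{-1}(S)=g^{-1}(S)$. By the first main theorem,
$$\overline N_D(\varphi,r)\le q\min(T_f,T_g)+O(1)\le \frac q2\,T+O(1).$$
Since $q-2-q/2\ge1/2$, the image of $\varphi$ lies in $Z_{1/4}$.

For the type $(1,1,1,1)$, let $\pi:X\to\mathbf P^1\times\mathbf P^1$ be the blow-up of the four points $(s_j,s_j)$, with total exceptional divisor $E$. Let $D$ be the reduced inverse image of the union of the diagonal, $S\times\mathbf P^1$ and $\mathbf P^1\times S$. It has simple normal crossings. If $\widetilde\Delta$ is the strict transform of the diagonal, then
$$K_X+D=\pi^*\mathcal O(3,3)-E=\pi^*\mathcal O(2,2)+\widetilde\Delta .$$

The lift $\varphi$ of $(f,g)$ is not contained in $\widetilde\Delta$, so $T_{K_X+D}(\varphi,r)\ge2T-O(1)$. We have $f=g$ at every point of $\varphi^{-1}(D)$, so $\overline N_D(\varphi,r)\le T+O(1)$. For large $n$ the bundle $H=\pi^*\mathcal O(n,n)-E$ is ample, and $T_H(\varphi,r)\le nT+O(1)$. Hence the image of $\varphi$ lies in $Z_{1/(2n)}$. *Q.E.D.*

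A *sharing curve* for a system is a quadruple $(C,\Pi,x,y)$ of the following kind. The curve $C$ is smooth and projective of genus $\gamma\le1$, and $\Pi\subset C$ has exactly $2-2\gamma$ points. The rational functions $x,y$ are non-constant and distinct, they generate the function field of $C$, and
$$x^{-1}(S_i)\setminus\Pi=y^{-1}(S_i)\setminus\Pi,\qquad 1\le i\le k. \tag{1.3}$$
Composing $x,y$ with the universal covering $\mathbf C\to C\setminus\Pi$ gives two distinct meromorphic functions sharing the system.

**Corollary (1.4).** *If a system as in Proposition (1.2) is shared by $f\ne g$, then it has a sharing curve. If it is shared with multiplicities, we may require $x^*S_i=y^*S_i$ on $C\setminus\Pi$.*

*Proof.* Let $(x,y):C\to\mathbf P^1\times\mathbf P^1$ be the normalization of the Zariski closure of the image of $(f,g)$. Then $f=x\circ h$ and $g=y\circ h$ for a non-constant $h:\mathbf C\to C$. By Picard's theorems, $\gamma\le1$ and $h$ omits at most $2-2\gamma$ points. Choose $\Pi$ to contain them. *Q.E.D.*

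## §2. Proof of Main Theorem

Let $(C,\Pi,x,y)$ be a sharing curve for a general system. Put $d=\deg x$ and $d'=\deg y$, and let $K$ be the function field of $C$.

Since the $s_i$ are algebraically independent, there are derivations $\partial_1,\ldots,\partial_q$ of the field $\mathbf C$ with $\partial_js_i=\delta_{ij}$. Extend $\partial_j$ to $K$ and set
$$W_j=(\partial_jx)\,dy-(\partial_jy)\,dx. \tag{2.1}$$
Two extensions differ by a rational vector field on $C$, which contributes zero to (2.1). Thus $W_j$ does not depend on the extension. We also put
$$E_j=x^{-1}(S\setminus\{s_j\})\cup y^{-1}(S\setminus\{s_j\}).$$

**Lemma (2.2).** *If $W_j\ne0$, then*
$$(q-3)(d+d')\le2\gamma-2+|E_j|.$$

*Proof.* Let $p\in C$, and let $t\in K$ be a local parameter at $p$. Since $K$ is finite over $\mathbf C(t)$, the extension of $\partial_j$ with $\partial_jt=0$ is unique. It acts coefficientwise on Laurent series in $t$, so it does not decrease the order at $p$. We compute $W_j$ near $p$ with this extension.

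If $x$ and $y$ are finite at $p$, then $W_j$ is holomorphic there. Replacing $x$ by $1/x$ multiplies (2.1) by $-x^{-2}$, and likewise for $y$. Therefore $W_j$ is a holomorphic section of
$$K_C\otimes x^*\mathcal O(2)\otimes y^*\mathcal O(2),$$
a line bundle of degree $2\gamma-2+2(d+d')$.

Let $e,e'\ge0$ be the multiplicities at $p$ of $x^*(S\setminus\{s_j\})$ and $y^*(S\setminus\{s_j\})$. If $e>0$, then $x(p)=s_i$ with $i\ne j$, and
$$\partial_jx=\partial_j(x-s_i)=O(t^e),\qquad dx/dt=O(t^{e-1}).$$
These two bounds also hold for $e=0$, with $1/x$ in place of $x$ at a pole. The same applies to $y$. Hence the section $W_j$ vanishes at $p$ to order at least $e+e'-1$. Summing over $E_j$ gives
$$(q-1)(d+d')-|E_j|\le2\gamma-2+2(d+d').$$
This is the assertion. *Q.E.D.*

**Lemma (2.3).** *At most one of $W_1,\ldots,W_q$ is zero. If $\gamma=1$, none is zero.*

*Proof.* Let $\Phi(X,Y)$ be the irreducible polynomial with $\Phi(x,y)=0$, normalized so that one coefficient is $1$. Let $\Phi^{\partial_j}$ be obtained by applying $\partial_j$ to its coefficients. At $(x,y)$ we have
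$$\Phi^{\partial_j}+\Phi_X\,\partial_jx+\Phi_Y\,\partial_jy=0,\qquad \Phi_X\,dx+\Phi_Y\,dy=0.$$

Suppose that $W_j=0$. Then $\Phi^{\partial_j}(x,y)=0$, so $\Phi^{\partial_j}$ is a constant multiple of $\Phi$. By the normalization it is zero. Thus the coefficients of $\Phi$ lie in the field $\ker\partial_j\subset\mathbf C$. This field contains $s_i$ for $i\ne j$, and $s_j$ is transcendental over it.

The polynomials $\Phi(X,s_i)$, $\Phi(s_i,X)$ and $\Phi(X,X)$ are non-zero, because $x,y$ are non-constant and distinct. It follows that
$$\Phi(s_j,s_i)\ne0,\qquad \Phi(s_i,s_j)\ne0\qquad(1\le i\le q).$$
Choose points $p,p'$ with $x(p)=s_j$ and $y(p')=s_j$. Then $y(p)\notin S$ and $x(p')\notin S$. These points are distinct, and they belong to $\Pi$ by (1.3).

Hence $\gamma=0$ and $\Pi=\{p,p'\}$. Moreover, $s_j$ is the only element of $S$ taken by $x$ on $\Pi$, and this determines $j$. *Q.E.D.*

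**Lemma (2.4).** *Suppose that $W_j\neq0$. Let $S'$ be a union of some of the sets $S_i$, with $S'\supset S\setminus\{s_j\}$. Then $|S'|\ge2(q-3)$. In the case of equality, $\gamma=1$, and both $x^*S'$ and $y^*S'$ equal the reduced divisor $E_j$.*

*Proof.* Put $\Sigma'=x^{-1}(S')\setminus\Pi=y^{-1}(S')\setminus\Pi$. Then $E_j\subset\Sigma'\cup\Pi$. Since $|\Pi|=2-2\gamma$, Lemma (2.2) gives
$$(q-3)(d+d')\le2\gamma-2+|E_j|\le|\Sigma'|\le|S'|\min(d,d')\le\frac{|S'|}2(d+d').$$

Suppose that equality holds throughout. Then $d=d'$ and $|\Sigma'|=|S'|d$. So $x^*S'$ and $y^*S'$ both equal the reduced divisor $\Sigma'$, and in particular $E_j\subset\Sigma'$. Equality also gives $E_j=\Sigma'\cup\Pi$. Hence $\Pi=\emptyset$ and $E_j=\Sigma'$. *Q.E.D.*

*Proof of* (i). A non-exceptional type falls into one of the four cases below. By Corollary (1.4), it suffices to show in each case that no sharing curve exists. We write $\mu(z)=(z-s_1)/(z-s_2)$, and number the points as convenient.

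*Case 1: $q\ge7$.* Some $W_j$ is non-zero. Lemma (2.4) with $S'=S$ gives $q\le6$, a contradiction.

*Case 2: $q=6$, and the type is not $(3,3)$.* Some $W_j$ is non-zero, and equality holds in Lemma (2.4) with $S'=S$. Thus $\gamma=1$, and all $W_j$ are non-zero by Lemma (2.3). Therefore
$$x^*S=y^*S=E_j\qquad\text{for every }j.$$
In particular $x$ and $y$ are unramified over $S$, and no point $p$ satisfies $x(p)=y(p)=s_j$. So none of the sets $S_i$ is a single point.

Since the type is not $(3,3)$, one of the sets has two points, say $\{s_1,s_2\}$. It follows that
$$x^*s_1=y^*s_2,\qquad x^*s_2=y^*s_1.$$
Then $\mu(x)\mu(y)$ is constant, so $K=\mathbf C(x)$. This contradicts $\gamma=1$.

*Case 3: $q=5$, with $S_1=\{s_1\}$ and $S_2=\{s_2\}$.* By Lemma (2.3) we may assume that $W_1\ne0$. Equality holds in Lemma (2.4) with $S'=S\setminus\{s_1\}$. Hence $\gamma=1$ and $x^*s_2=y^*s_2$.

Now $W_2\ne0$ as well, and the same argument gives $x^*s_1=y^*s_1$. Thus $\mu(x)/\mu(y)$ is constant. Again $K=\mathbf C(x)$, contrary to $\gamma=1$.

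*Case 4: the type is $(1,1,1,1)$.* Put $\Sigma_j=x^{-1}(s_j)\setminus\Pi$ and $\Sigma=\bigcup\Sigma_j$. Since $x=y$ on $\Sigma$, we have $|\Sigma|\le d+d'$. If $W_j\ne0$, Lemma (2.2) gives
$$d+d'\le|\Sigma|-|\Sigma_j|.$$
So $|\Sigma|=d+d'$, and $\Sigma_j=\emptyset$ for at least three indices $j$. Then $\Sigma$ lies in one fiber of $x$, which gives $|\Sigma|\le d$, a contradiction. This proves (i).

*Proof of* (ii). The functions $e^z$ and $e^{-z}$ share $0,1,\infty$ with multiplicities. After a Möbius transformation, this settles the type $(1,1,1)$.

Next we use involutions, as in [LY95]. Let $a,b,c,c',w$ be distinct points, and let $\sigma$ be the Möbius involution exchanging $a$ with $b$ and $c$ with $c'$. Choose a non-constant $f$ omitting $w$ and $\sigma(w)$. Then $f$ and $\sigma\circ f$ are distinct and share
$$\{w\},\quad\{a,b\},\quad\{c,c'\}$$
with multiplicities. Deleting sets or taking unions preserves sharing. This covers every system of type $(1,2,2)$, $(1,4)$, $(2,3)$, $(2,2)$ or $(1,2)$.

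If we take instead the involution exchanging $a,b$ and fixing $c$, the shared sets are $\{w\},\{c\},\{a,b\}$. This covers the types $(1,1,2)$, $(1,3)$ and $(1,1)$.

For the type $(3,3)$, let $F$ be a rational function of degree three with divisor $S_1-S_2$. The curve $F(X)=F(Y)$ is the sum of the diagonal and a curve of bidegree $(2,2)$. The latter contains neither the diagonal nor a horizontal or vertical line, and each of its components has geometric genus at most one. Parametrizing a component by meromorphic functions on $\mathbf C$ gives non-constant $f\ne g$ with $F(f)=F(g)$. They share $S_1,S_2$ with multiplicities. The Main Theorem is proved.

*Remark.* For a general system of type $(3,3)$, the last construction gives all pairs $f\ne g$. Indeed, the first part of Case 2 shows that $F(x)/F(y)$ is constant on $C$. It also shows that the points where $x=y$ lie outside $x^{-1}(S)$. Such points exist, so the constant is $1$.

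**Corollary (2.5).** *For entire functions and systems in $\mathbf C$, both parts of the Main Theorem hold with the exceptional types $(1,1)$, $(1,2)$ and $(2,2)$.*

*Proof.* Add the set $\{\infty\}$ to a general system of any other type. The enlarged type is non-exceptional. The map $z\mapsto w+1/z$, with $w$ transcendental over $\mathbf Q(S)$, makes the enlarged system general, so (i) applies. For the three listed types, use the examples above with $\infty$ as an omitted value. *Q.E.D.*

## §3. Stability under perturbation of the sets

We regard the systems in $\mathbf C$ of a fixed type as points of $\mathbf C^q$.

**Theorem (3.1).** *Every general system of non-exceptional type has a neighborhood in $\mathbf C^q$ in which no system is shared with multiplicities by two distinct non-constant meromorphic functions. In particular, every non-exceptional type has a system of integers with this uniqueness property.*

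*Remark.* The proof does not give the size of the neighborhood. We do not claim the corresponding statement without multiplicities.

We use the following theorem of Imayoshi and Shiga [IS88]. Here $\mathcal T_{\gamma,1}$ is the Teichmüller space of curves of genus $\gamma\ge2$ with one marked point.

**(3.2)** *Let $B$ be a hyperbolic Riemann surface of finite analytic type, with universal covering $\widetilde B$. Two non-constant holomorphic maps $\widetilde B\to\mathcal T_{\gamma,1}$ coincide if they are equivariant for the same homomorphism from $\pi_1(B)$ to the mapping class group.*

*Proof of Theorem (3.1).* The last assertion follows from the first: start with a real general system, approximate it by a rational one, and clear denominators. For the type $(1,1,1,1)$, the first assertion is Nevanlinna's four value theorem. So let $q\ge5$.

Suppose that systems $S^\nu$ converge to a general system $S$, and that each is shared with multiplicities by two distinct functions. Let $(C_\nu,\Pi_\nu,x_\nu,y_\nu)$ be the sharing curves given by Corollary (1.4).

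*Step 1: a unit.* Choose coprime positive integers $a,b$ with $aq_1=b(q-q_1)=:N$, and put
$$P(z)=\prod_{s\in S_1}(z-s)^a,\qquad Q(z)=\prod_{s\in S\setminus S_1}(z-s)^b,\qquad F=P/Q.$$
Define $P_\nu,Q_\nu,F_\nu$ in the same way for $S^\nu$.

The critical points of $F$ outside $S$ are the $q-2$ zeros of
$$\frac{dF}{F}=\sum_j\frac{n_j\,dz}{z-s_j},\qquad n_j\in\{a,-b\}.$$
None of them is $\infty$, since $\sum n_js_j\ne0$. They are also simple. Indeed, at a multiple zero $w$ we would have
$$\sum_j\frac{n_j}{w-s_j}=\sum_j\frac{n_j}{(w-s_j)^2}=0,$$
and applying $\partial_1$ to the first sum would give $n_1/(w-s_1)^2=0$. Both properties persist for $F_\nu$ when $\nu$ is large.

The function $u_\nu=F_\nu(x_\nu)/F_\nu(y_\nu)$ has no zeros or poles outside $\Pi_\nu$. If it is constant, then $\deg x_\nu,\deg y_\nu\le N$.

Sharing curves with degrees at most $N$ are described by boundedly many coefficients, on $\mathbf P^1$ or on a Weierstrass cubic, subject to first-order conditions. By Chevalley's theorem, the systems having such a curve form a constructible set defined over $\mathbf Q$. By the Main Theorem this set does not contain the generic point $S$. It therefore lies in a hypersurface defined over $\mathbf Q$, and misses a neighborhood of $S$.

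Thus $u_\nu$ is non-constant for large $\nu$. In a suitable coordinate $\tau$ we then have $C_\nu\setminus\Pi_\nu=\mathbf C^*$ and $u_\nu=\tau^{m_\nu}$ with $m_\nu\ge1$. Put $f_\nu(z)=x_\nu(e^{z/m_\nu})$ and $g_\nu(z)=y_\nu(e^{z/m_\nu})$. These functions share $S^\nu$ and satisfy
$$P_\nu(f_\nu)Q_\nu(g_\nu)=e^zP_\nu(g_\nu)Q_\nu(f_\nu). \tag{3.3}$$
We read (3.3) as a bihomogeneous equation on $\mathbf P^1\times\mathbf P^1$. Both properties survive translation of $z$ by $2\pi i\mathbf Z$.

*Step 2: normality.* We claim that any sequence with these two properties is normal. Otherwise the Zalcman–Brody lemma gives, along a subsequence, $z_\nu\to z_0$ and $r_\nu\to0$ such that
$$(f_\nu,g_\nu)(z_\nu+r_\nu\zeta)\longrightarrow(f,g)(\zeta)$$
locally uniformly on $\mathbf C$, with non-constant limit.

The limit lies in the curve $P(X)Q(Y)=e^{z_0}P(Y)Q(X)$, which contains no horizontal or vertical line. So $f$ and $g$ are both non-constant. By Hurwitz's theorem they share $S$, and hence $f=g$.

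Write $P(X)Q(Y)-P(Y)Q(X)=(X-Y)G(X,Y)$, and define $G_\nu$ likewise. The non-zero polynomial $G(X,X)=P'Q-PQ'$ vanishes at the $q-2\ge3$ critical points of $F$ outside $S$. The function $f$ takes a value among these points at two or more points of $\mathbf C$. This follows from Picard's theorem if $f$ is transcendental, and is clear if $f$ is rational.

By Hurwitz's theorem, $G_\nu(f_\nu,g_\nu)$ then has two distinct zeros at distance $O(r_\nu)$ from each other, at which $f_\nu,g_\nu\notin S^\nu$. By (3.3), $e^z=1$ at both. This is impossible for large $\nu$, and the claim follows.

*Step 3: the limits are constant.* Let $(f,g)$ be a locally uniform limit of such a sequence. If $f$ and $g$ were both non-constant, they would share $S$ and satisfy $F(f)=e^zF(g)$, contrary to the Main Theorem. If one were a constant outside $S$, the other would be non-constant and omit $S$, contrary to Picard's theorem.

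So one of them is a constant in $S$. By (3.3), $(f,g)$ is then a constant $(s,s')$, where $s,s'$ are both zeros or both poles of $F$.

Let $\Lambda_\nu$ be the set of ratios of two critical values of $F_\nu$ in $\mathbf C^*$. Fix $R$ such that $\Lambda_\nu\subset\{e^{-R}<|t|<e^R\}$ for all large $\nu$, and put
$$A_\nu=\{\tau:e^{-R}\le|\tau|^{m_\nu}\le e^R\}.$$
The preceding conclusion applies to all translates by $2\pi i\mathbf Z$, and $A_\nu$ is connected. Hence, along a subsequence, there is one pair $(s,s')$ as above such that
$$\sup_{A_\nu}\bigl(|x_\nu-s|+|y_\nu-s'|\bigr)\longrightarrow0. \tag{3.4}$$

*Step 4: a family of curves.* Fix a large $\nu$ and drop it from the notation. From now on $F$, $S$, $s$ and $s'$ refer to the perturbed system. Put
$$B=\{\tau\in\mathbf C^*:\tau^m\notin\Lambda\}.$$
Let $\mathcal X\to B$ be the normalization of the family
$$P(X)Q(Y)=\tau^mP(Y)Q(X).$$
Before normalization, the fibers are smooth outside $S\times S$. Near $S\times S$ the family has the form $\xi^n=\tau^m\eta^n$ in suitable coordinates, with $n\in\{a,-b\}$, and it splits locally into smooth branches. So $\mathcal X\to B$ is smooth and proper.

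The fibers are connected. To see this, regard a fiber as the fiber product of the coverings $F$ and $\tau^mF$. Consider the normal subgroup of the monodromy group generated by loops around the critical values of $F$ in $\mathbf C^*$. It acts trivially on the sheets of $\tau^mF$. Its orbits on the sheets of $F$ define an intermediate covering branched only over $0$ and $\infty$. That covering is trivial, because $\gcd(a,b)=1$ and so $F$ is not a proper power. Hence the monodromy of the fiber product is transitive.

On each fiber, $X$ has degree $N$ and is ramified at the $(q-2)N$ points where $Y$ is a critical point of $F$ outside $S$. The genus $\gamma$ of the fibers therefore satisfies
$$2\gamma-2\ge(q-4)N>0.$$

*Step 5: two homotopic sections.* The pair $(x,y)$ defines a section $\sigma_1$ of $\mathcal X\to B$. Choose coordinate discs $\xi$ at $s$ and $\eta$ at $s'$ in which $F=\xi^n$ and $F=\eta^n$. Their sizes can be taken independent of $\nu$, so by (3.4) they contain $x(A)$ and $y(A)$.

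The quotient $\rho=\xi(x)/\eta(y)$ satisfies $\rho^n=\tau^m$ on $A$. It is therefore a monomial in $\tau$. The point $\xi=\eta=0$ on the branch $\xi=\rho(\tau)\eta$ defines a second section $\sigma_0$ over $B$. We have $\sigma_0\ne\sigma_1$, since $x$ is non-constant. The points
$$(\xi,\eta)=\bigl(\lambda\,\xi(x),\ \lambda\,\eta(y)\bigr),\qquad0\le\lambda\le1,$$
give a homotopy of sections from $\sigma_0$ to $\sigma_1$ over $A\cap B$, which is a deformation retract of $B$.

By [B73], $\mathcal T_{\gamma,1}$ is the Bers fiber space over $\mathcal T_\gamma$, whose fibers are the universal covering discs of the curves. The homotopy lets us lift $\sigma_0,\sigma_1$ to distinct holomorphic maps
$$\Psi_0,\Psi_1:\widetilde B\to\mathcal T_{\gamma,1}$$
with the same monodromy and the same projection to $\mathcal T_\gamma$.

By (3.2), one of these maps is constant. So the monodromy group is finite, and both maps take values in a single disc. The other map then descends to a bounded holomorphic function on a finite covering of $B$, and is constant too. The monodromy fixes two points of the disc, so it acts trivially on the disc. Consequently $\mathcal X\cong B\times\Gamma$ for a curve $\Gamma$. This isomorphism is algebraic, because $\operatorname{Isom}_B(B\times\Gamma,\mathcal X)$ is finite over $B$ when $\gamma\ge2$.

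Every point of $\Gamma$ now gives rational functions $\tilde x(\tau),\tilde y(\tau)$ satisfying the equation of the family. As in Step 3, either they are constants in $S$ or both are non-constant. In the second case $\tilde x(e^z)$ and $\tilde y(e^z)$ are distinct and share the two sets $S_1$ and $S\setminus S_1$.

By Proposition (1.2), the images of all these sections lie in finitely many curves of $\mathbf P^1\times\mathbf P^1$. But the sections cover $\mathcal X$, which dominates $\mathbf P^1\times\mathbf P^1$. This is a contradiction. *Q.E.D.*

*Example.* By the Lindemann–Weierstrass theorem, $\alpha=e^{\sqrt2}$, $\beta=e^{\sqrt3}$ and $\delta=e^{\sqrt5}$ are algebraically independent. Each of the systems
$$\bigl(\{\infty\},\{0,1,\alpha,\beta,\delta\}\bigr),\qquad\bigl(\{0,\infty\},\{1,\alpha,\beta,\delta\}\bigr),\qquad\bigl(\{0\},\{\infty\},\{1,\alpha,\beta\}\bigr)$$
becomes general after a generic Möbius transformation. Each therefore determines every non-constant meromorphic function by its preimages, without multiplicities. By part (ii) of the Main Theorem, no system of two sets with at most five points does so, nor does any system of three sets with at most four points, even with multiplicities.

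## References

[B73] L. Bers, Fiber spaces over Teichmüller spaces, Acta Math. **130** (1973), 89–126.

[Br78] R. Brody, Compact manifolds and hyperbolicity, Trans. Amer. Math. Soc. **235** (1978), 213–219.

[C86] H. Clemens, Curves on generic hypersurfaces, Ann. Sci. École Norm. Sup. (4) **19** (1986), 629–636.

[FX97] M. Fang and W. Xu, A note on a problem of Gross, Chinese J. Contemp. Math. **18** (1997), 395–402.

[G77] F. Gross, Factorization of meromorphic functions and some open problems, Complex Analysis (Kentucky, 1976), Lecture Notes in Math. **599**, pp. 51–67, Springer, Berlin, 1977.

[GHX26] B. Guo, L. Hou and S.-Y. Xie, A sharp second main theorem for entire curves on surfaces, preprint, 2026, arXiv:2612.40979.

[IS88] Y. Imayoshi and H. Shiga, A finiteness theorem for holomorphic families of Riemann surfaces, Holomorphic Functions and Moduli II, MSRI Publ. **11**, pp. 207–219, Springer, New York, 1988.

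[LY95] P. Li and C.-C. Yang, Some further results on the unique range sets of meromorphic functions, Kodai Math. J. **18** (1995), 437–450.

[M63] Yu. I. Manin, Rational points on algebraic curves over function fields, Izv. Akad. Nauk SSSR Ser. Mat. **27** (1963), 1395–1440.

[N26] R. Nevanlinna, Einige Eindeutigkeitssätze in der Theorie der meromorphen Funktionen, Acta Math. **48** (1926), 367–391.

[X94] G. Xu, Subvarieties of general hypersurfaces in projective space, J. Differential Geom. **39** (1994), 139–172.

[Y98] H.-X. Yi, On a question of Gross concerning uniqueness of entire functions, Bull. Austral. Math. Soc. **57** (1998), 343–349.

[YLi12] B. Yi and Y.-H. Li, The uniqueness of meromorphic functions that share two sets with CM, Acta Math. Sinica (Chin. Ser.) **55** (2012), 363–368.

[YLin06] H.-X. Yi and W.-C. Lin, Uniqueness of meromorphic functions and a question of Gross, Kyungpook Math. J. **46** (2006), 437–444.

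[Z75] L. Zalcman, A heuristic principle in complex function theory, Amer. Math. Monthly **82** (1975), 813–817.
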